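\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\dft}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Dst}{\D_\st}
\newcommand{\E}{\mathscr{E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nn}{\Z_{\ge0}}

\title{Integer complexity: Self-similarity by pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cpx{n}$ be the fewest ones from which $n$ can be built by addition and
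multiplication, and let $\D$ be the set of \emph{defects} $\cpx{n}-3\log_3 n$.
Altman and Arias de Reyna proved that the closure of $\D$ is self-similar: its
derived set is $\overline{\D}+1$. Their proof relies on a description of all
numbers of bounded defect by low-defect polynomials.

We give a short proof from first principles. It rests on one lemma: apart from
finitely many values of the defect, an expression of bounded defect has a
summand whose removal barely changes its value. The same argument gives the
refinement of the theorem modulo $3$ and the description of $\overline{\D}$. The
well-ordering of $\D$ comes out as a consequence. As an application, we recover
the eventual formula for $\cpx{b(a3^k+1)3^\ell}$, with a computable threshold.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{integer complexity} $\cpx{n}$ of a positive integer $n$ counts the ones
in a shortest formula for $n$ made from $1$, addition, multiplication and
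parentheses. For example, $\cpx{7}=6$, a shortest formula being
\[ 7=(1+1)(1+1+1)+1. \]
Its study goes back to Mahler and Popken \cite{MP} and to Guy \cite{Guy}.
Selfridge showed that $\cpx{n}\ge 3\log_3 n$ (see \cite{Guy}), and Altman and
Zelinsky \cite{AZ} began the systematic study of the gap in this inequality.

\begin{defn}
The \emph{defect} of $n$ is $\dft(n)=\cpx{n}-3\log_3 n$. For a residue class $u$
modulo $3$, put
\[ \D=\{\dft(n):n\ge1\},\qquad
\D^u=\{\dft(n):n>1,\ \cpx{n}\equiv u\pmod 3\}. \]
\end{defn}

Altman determined how these numbers are ordered.

\begin{thm}[Well-ordering theorem; \cite{Awo}]
\label{wo}
The set $\D$ is well-ordered of type $\omega^\omega$, and $\D\cap[0,k)$ has type
$\omega^k$ for each integer $k\ge1$.
\end{thm}

Altman and Arias de Reyna \cite{AA} then found the limit points of $\D$. Our
purpose is to give a simpler proof of their theorem. The theorems in this
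introduction are all known, and our contribution is the argument. It assumes no
earlier result on integer complexity, not even Theorem~\ref{wo}.

\subsection{Self-similarity of the defect set}

Write $S'$ for the set of limit points of $S\subseteq\R$. The main theorem of
\cite{AA} is the following.

\begin{thm}[Self-similarity theorem; {\cite[Theorem~1.3]{AA}}]
\label{selfsim}
\[ \overline{\D}'=\overline{\D}+1. \]
\end{thm}

It has a sharper form that separates the residue classes.

\begin{thm}[Split self-similarity theorem; \cite{AA}]
\label{split}
For each $u$ modulo $3$,
\[ \bigl(\overline{\D^u}\bigr)'=\overline{\D^{u-1}}+1. \]
\end{thm}

Both can be put in terms of ordinals. As in \cite{AA}, we list a well-ordered set
$S$ in increasing order as $S(1),S(2),\ldots,S(\omega),S(\omega+1),\ldots$,
starting the indices at $1$. The second formula below is a form of Conjecture~8
of Arias de Reyna \cite{Arias}.

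\begin{thm}[Index-value shift relations; {\cite[Theorems~1.6 and~1.8]{AA}}]
\label{shift}
For every ordinal $1\le\alpha<\omega^\omega$, every integer $k\ge0$ and every $u$
modulo $3$,
\[ \overline{\D}(\omega^k\alpha)=\overline{\D}(\alpha)+k,\qquad
\overline{\D^{u+k}}(\omega^k\alpha)=\overline{\D^u}(\alpha)+k. \]
\end{thm}

\subsubsection{Defects of expressions and stable defects}

We will use two relatives of $\D$, one larger and one smaller.

\begin{defn}
An \emph{expression} is either the symbol $1$, or a formal sum or product of two
expressions. An expression $E$ with value $\val(E)$ and with $\cpx{E}$ ones has
\emph{defect} $\dft(E)=\cpx{E}-3\log_3\val(E)$. Let $\E$ be the set of defects of
all expressions, and $\E^u$ the set of defects of those with
$\cpx{E}\equiv u\pmod3$.
\end{defn}

\begin{defn}
A number $n$ is \emph{stable} if $\cpx{3^jn}=\cpx{n}+3j$ for all $j\ge0$. Let
$\Dst$ be the set of defects of stable numbers, and put $\Dst^u=\Dst\cap\D^u$.
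\end{defn}

\begin{thm}[Closure theorem; \cite{AA}]
\label{closure}
We have:
\begin{enumerate}
\item $\overline{\Dst^u}=\overline{\D^u}=\E^u$ for each $u$ modulo $3$;
\item $\overline{\Dst}=\overline{\D}=\E=\D+\Nn=\Dst+\Nn$.
\end{enumerate}
\end{thm}

\subsection{The method: Pruning a summand}

The proof in \cite{AA} starts from Altman's covering theorem \cite{Arep}, which
represents all numbers of defect at most $s$ by finitely many low-defect
polynomials. That theorem builds on \cite{Awo} and on the classification theorem
of \cite{AZ}. Altman and Arias de Reyna single out the \emph{substantial}
polynomials and show, by comparing order types, that these usually give the
exact complexity of their values. We know of no other proof; the later account
\cite{compact} takes the theorem from \cite{AA}.

We study $\E$ first and pass to $\D$ at the end, so we never have to show that a
given expression is shortest. Split an expression of bounded defect into its
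factors. If they all have small values, only finitely many defects are possible.
Otherwise some factor is a large sum $A+B$, and its smaller summand $B$ has
bounded value. Delete $B$ and put back all but one of its ones as factors. The
defect then drops by slightly less than $1$. It follows that every limit point
of $\E$ lies in $\overline{\E}+1$. Since defects are nonnegative, a descent in
steps of $1$ shows that $\E$ is closed and well-ordered, and the theorem follows.

Several ingredients are borrowed. Splitting into factors and bounding the smaller
summand are the opening steps of the classification theorem of Altman and
Zelinsky \cite[Section~4]{AZ}. The set $\E$, and the use of the numbers $a3^k+1$
to approach a point of $\E+1$, come from \cite{AA}. What is new here is that one
deletion, made in an arbitrary expression, can replace the classification and
the theory of low-defect polynomials. In return, we get no description of the
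numbers of bounded defect.

\subsection{Application: Stability of $b(a3^k+1)$}

The main application in \cite{AA} is a corrected form of
\cite[Conjecture~2]{Arias}. It also follows quickly.

\begin{thm}[Degree-$1$ stability theorem; {\cite[Theorem~1.18]{AA}}]
\label{deg1}
Let $q=ab$ be stable, and suppose that $b=1$ or $\cpx{q}=\cpx{a}+\cpx{b}$. Then
one can compute from $a$ and $b$ a number $K$ such that
\[ \cpx{b(a3^k+1)3^\ell}=\cpx{q}+3k+3\ell+1
\qquad\text{for all $k\ge K$ and $\ell\ge0$.} \]
\end{thm}

We do not treat the other applications in \cite{AA}, such as the off-by-one
stability theorem and the corrected Conjectures~9--11 of \cite{Arias}.

\subsection{Structure of the paper}

Section~\ref{secprelim} proves the few basic facts we need, and
Section~\ref{secprune} proves the pruning lemma. Section~\ref{secproof} deduces
the self-similarity and closure theorems and then translates them into ordinals.
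Section~\ref{secdeg1} proves Theorem~\ref{deg1}.

\section{Preliminaries}
\label{secprelim}

The facts in this section are standard; compare \cite[Section~2]{AZ} and
\cite[Section~2]{AA}. We include their short proofs.

\subsection{Defects of expressions}

Multiplying an expression by $1$ adds a one and keeps the value. Hence
\begin{equation}
\label{pad}
\E=\D+\Nn,\qquad \E^{u-1}+1\subseteq\E^u.
\end{equation}
Inside an expression, $3^k$ stands for $k$ factors $(1+1+1)$. Multiplying by it
adds $3k$ ones and keeps the defect.

Let $A$ and $B$ be expressions with values $a$ and $b$. We always order the terms
of a sum $A+B$ so that $a\ge b$. Directly from the definition,
\begin{align}
\dft(A\cdot B)&=\dft(A)+\dft(B),\label{prod}\\
\dft(A+B)&=\dft(A)+\cpx{B}-\theta,\qquad
\text{where }\theta=3\log_3(1+b/a).\label{sum}
\end{align}
Here $0<\theta\le3\log_32<2$.

\begin{prop}[Selfridge's bound]
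\label{nonneg}
Every expression has nonnegative defect.
\end{prop}

\begin{proof}
Use induction on the expression. We have $\dft(1)=1$, and \eqref{prod} handles
products. Formula \eqref{sum} handles a sum $A+B$ if $\cpx{B}\ge2$. It also does
so if $B=1$ and $a\ge3$, since then $\theta\le3\log_3(4/3)<1$. The remaining sums
have value $2$ and at least two ones, or value $3$ and at least three ones. Their
defects are nonnegative because $2^3\le3^2$ and $3^3\le3^3$.
\end{proof}

\subsection{Stable defects}

\begin{prop}
\label{stable}
We have:
\begin{enumerate}
\item The three sets $\E^u$ are disjoint.
\item Let $E$ be an expression with value $n$. Then $\dft(E)\notin\E+1$ if and
only if $\cpx{3^jn}=\cpx{E}+3j$ for all $j\ge0$.
\item $\Dst=\E\setminus(\E+1)$ and $\Dst^u=\E^u\setminus(\E^{u-1}+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $k-3\log_3n=l-3\log_3m$, with $k,l\in\Z$ and $m,n\in\N$. Then
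$(m/n)^3=3^{l-k}$, so $l=k+3j$ and $m=3^jn$ for some $j\in\Z$. This gives (1).

It also shows that $\dft(E)-1\in\E$ exactly when, for some $j\in\Z$, there is an
expression with value $3^jn$ and with $\cpx{E}+3j-1$ ones. Multiplying by a power
of $3$, we may take $j\ge0$. Since we may also multiply by ones, the condition
says that $\cpx{3^jn}<\cpx{E}+3j$ for some $j\ge0$. As
$\cpx{3^jn}\le\cpx{E}+3j$ always holds, this gives (2).

The condition in (2) says that $\cpx{E}=\cpx{n}$ and $n$ is stable. This gives
(3), once we note that $1$ is not stable and that $\E^u\cap(\E+1)=\E^{u-1}+1$ by
(1) and \eqref{pad}.
\end{proof}

\section{Pruning expressions}
\label{secprune}

The whole proof rests on the following lemma.

\begin{lem}[Pruning lemma]
\label{prune}
For any $s,\eps>0$ there is a finite set $F(s,\eps)$ with the following property.
If $x\in\E^u$, $x\le s$ and $x\notin F(s,\eps)$, then some $y\in\E^{u-1}$
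satisfies
\[ x-1<y<x-1+\eps. \]
\end{lem}

\begin{proof}
Put $M=3^{s+1}(1+3/\eps)$, and consider the finite set
\[ G=\{k-3\log_3n: k\in\Z,\ n\in\N,\ n\le M\}\cap[0,s]. \]
Let $F(s,\eps)$ consist of the numbers at most $s$ that are sums of elements of
$G$, with repetition allowed. It is finite, since each positive $g\in G$ can
occur at most $s/g$ times in such a sum.

Let $x$ be as in the statement, say $x=\dft(E)$ with $\cpx{E}\equiv u\pmod3$.
Write $E$ as a product of one or more factors, each of which is $1$ or a sum. The
defects of the factors are nonnegative and add up to $x$, so each lies in
$[0,s]$. As $x\notin F(s,\eps)$, some factor has value greater than $M$. This
factor is a sum $A+B$, whose terms have values $a\ge b$ with $a+b>M$.

By Proposition~\ref{nonneg} and \eqref{sum},
\[ 3\log_3b\le\cpx{B}=\dft(A+B)-\dft(A)+\theta<s+2, \]
so $b<3^{s+1}$. Hence $1+a/b>M/3^{s+1}=1+3/\eps$, and therefore
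\[ 0<\theta=3\log_3(1+b/a)<3b/a<\eps. \]
Now replace the factor $A+B$ in $E$ by $A\cdot1\cdots1$, with $\cpx{B}-1$ added
ones. The new expression has $\cpx{E}-1$ ones. By \eqref{prod} and \eqref{sum},
its defect is $y=x-1+\theta$.
\end{proof}

\section{Proving the main theorems}
\label{secproof}

We first prove self-similarity for defects of expressions.

\begin{thm}
\label{core}
Each $\E^u$ is closed and well-ordered, and $(\E^u)'=\E^{u-1}+1$. Consequently
$\E$ is closed and well-ordered, and $\E'=\E+1$.
\end{thm}

\begin{proof}
Let $x$ be a limit point of $\E^u$ and let $\eps>0$. Infinitely many points of
$\E^u$ lie in $(x-\eps,x+\eps)$, so Lemma~\ref{prune}, with $s=x+\eps$, applies to
one of them. Thus $\E^{u-1}$ meets $(x-1-\eps,\,x-1+2\eps)$. As $\eps$ is
arbitrary,
\begin{equation}
\label{descent}
(\E^u)'\subseteq\overline{\E^{u-1}}+1.
\end{equation}
If $x$ is a limit of $\E^u$ from the right, the same argument with the interval
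$(x,x+\eps)$ shows that $\E^{u-1}$ meets $(x-1,\,x-1+2\eps)$. So $x-1$ is then a
limit of $\E^{u-1}$ from the right.

A strictly decreasing sequence in $\E^u$ would converge to some $x$ from the
right. Then $x-1,x-2,\ldots$ would all be limit points of $\E$, which is
impossible since $\E\subseteq[0,\infty)$. So $\E^u$ is well-ordered.

Similarly, suppose $x\in\overline{\E^u}\setminus\E^u$. Then $x-1$ lies in
$\overline{\E^{u-1}}$ by \eqref{descent}, but not in $\E^{u-1}$ by \eqref{pad}.
Repeating this step gives a negative point of $\overline{\E}$, which is again
impossible. So every $\E^u$ is closed, and \eqref{descent} becomes
$(\E^u)'\subseteq\E^{u-1}+1$.

For the reverse inclusion, let $A$ have value $a$ and let
$\cpx{A}\equiv u-1\pmod3$. The numbers
\[ \dft(A\cdot3^k+1)=\dft(A)+1-3\log_3\Bigl(1+\frac1{a3^k}\Bigr),\qquad k\ge0, \]
lie in $\E^u$ and increase strictly to $\dft(A)+1$.

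The statements about $\E$ follow by taking the union over the three classes.
\end{proof}

It remains to identify $\E$ with $\overline{\D}$.

\begin{proof}[Proof of Theorem~\ref{closure}]
By Theorem~\ref{core} and Proposition~\ref{stable}(3), the isolated points of
$\E^u$ are exactly the elements of $\Dst^u$. These are dense in $\E^u$. Indeed,
given $x\in\E^u$ and $\eps>0$, the least element of $\E^u$ greater than $x-\eps$
is at most $x$, and it is isolated because $\E^u$ is well-ordered. Since
$\Dst^u\subseteq\D^u\subseteq\E^u$ and $\E^u$ is closed, (1) follows.

The same argument without superscripts gives $\overline{\Dst}=\overline{\D}=\E$,
and $\E=\D+\Nn$ by \eqref{pad}. Finally, from any point of $\E$, subtract $1$ for
as long as the result stays in $\E$. The process stops at a point of
$\E\setminus(\E+1)=\Dst$, so $\E=\Dst+\Nn$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{selfsim} and~\ref{split}]
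Substitute $\E=\overline{\D}$ and $\E^u=\overline{\D^u}$ into Theorem~\ref{core}.
\end{proof}

\begin{rem}
For Theorem~\ref{selfsim} alone, one can drop every superscript and skip
Proposition~\ref{stable}. The isolated points of $\E$ form the set
$\E\setminus(\E+1)$, which lies in $\D$ simply because $\E=\D+\Nn$.
\end{rem}

\subsection{From limit points to ordinals}

\begin{proof}[Proof of Theorems~\ref{shift} and~\ref{wo}]
Let $S\subseteq\R$ be closed and well-ordered. If $\gamma$ is a successor
ordinal, then $S(\gamma)$ is isolated. If $\gamma$ is a limit ordinal, then the
supremum of the earlier points lies in $S$, so it equals $S(\gamma)$, which is
therefore a limit point. The nonzero limit ordinals are the $\omega\alpha$ with
$\alpha\ge1$. Hence $S'(\alpha)=S(\omega\alpha)$, where each side is defined
whenever the other is. Applying this $k$ times, with Theorem~\ref{core}, gives
\[ \E(\omega^k\alpha)=\E(\alpha)+k,\qquad
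\E^{u+k}(\omega^k\alpha)=\E^u(\alpha)+k \]
whenever the right sides are defined.

Take $\alpha=1$. Then $\E(\omega^k)=k$ and $\E^u(\omega^k)=\E^{u-k}(1)+k$ are
defined for every $k$, and they tend to infinity. So $\E$ and each $\E^u$ have
order type exactly $\omega^\omega$, and the formulas hold for all
$1\le\alpha<\omega^\omega$. With Theorem~\ref{closure}, this proves
Theorem~\ref{shift}.

For $k\ge1$, the equation $\E(\omega^k)=k$ shows that $\E\cap[0,k)$ has type
$\omega^k$. Its subset $\{\E(\beta+1):\beta<\omega^k\}$ has the same type and
consists of isolated points, so it lies in $\D$. Thus $\D\cap[0,k)$ has type
$\omega^k$, and Theorem~\ref{wo} follows.
\end{proof}

\section{Application to the degree-$1$ case}
\label{secdeg1}

As in \cite{AA}, Theorem~\ref{deg1} comes from the gaps in the defect set below
$\dft(q),\dft(q)-1,\ldots$. We find these gaps with the pruning lemma, where
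\cite{AA} computes coverings by polynomials.

\begin{proof}[Proof of Theorem~\ref{deg1}]
Form an expression $E_k$ for $b(a3^k+1)$ from shortest expressions for $a$ and
$b$, omitting the factor $b$ if $b=1$. It has $\cpx{q}+3k+1$ ones, and
\[ \dft(E_k)-1=\dft(q)-3\log_3\Bigl(1+\frac1{a3^k}\Bigr)
\in\bigl(\dft(q)-3^{1-k},\,\dft(q)\bigr). \]
Call $\eps>0$ a \emph{radius} for $x$ if $(x-\eps,x+\eps)$ contains no point of
$\E$ except possibly $x$. Since $q$ is stable, $\dft(q)\notin\E+1=\E'$, so
$\dft(q)$ has a radius $\eps$. Choose $K$ with $3^{1-K}\le\eps$. For $k\ge K$ we
have $\dft(E_k)-1\notin\E$, and Proposition~\ref{stable}(2) gives the required
formula.

It remains to compute a radius for $\dft(q)$. Put $x_j=\dft(q)-j$ and
$s=\cpx{q}+1$. By stability and \eqref{pad}, $x_j\notin\E$ for $j\ge1$. Since
$x_s\le-1$, the number $1$ is a radius for $x_s$.

Suppose $j\ge0$ and we have a rational radius $\eps\le1$ for $x_{j+1}$. Then no
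point of $\E$ is within $\eps$ of $x_{j+1}$. By Lemma~\ref{prune}, every point of
$\E$ within $\eps/2$ of $x_j$ must therefore lie in $F(s,\eps/2)$. The number
$x_j$ and the elements of this set all have the form $k-3\log_3n$. Such numbers
can be compared exactly, through the rationals $3^k/n^3$, and computed to any
precision. So we can list $F(s,\eps/2)$ from its definition and find a positive
rational that is less than $\eps/2$ and less than $|x-x_j|$ for every
$x\in F(s,\eps/2)\setminus\{x_j\}$. This is a radius for $x_j$. After $s$ steps we
have a radius for $x_0=\dft(q)$.
\end{proof}

\end{document}
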